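\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\newcommand{\CZ}{\mathbb{C}}
\newcommand{\QZ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PZ}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\name}[1]{\textsc{#1}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\divi}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[$SL_2(\mathbb C)$-varieties with 2-dimensional orbits]{On the
Classification of $SL_2(\mathbb C)$-varieties with 2-dimensional Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

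\begin{document}

\begin{abstract}
We determine the normal complex projective varieties of dimension
$n\geq 3$ and \name{Picard} number 1 on which a semisimple group acts
with 2-dimensional generic orbits. Beyond normality, nothing is assumed
about the singularities. This extends a theorem of \name{Kebekus} on
$\QZ$-factorial terminal threefolds.

As an application we classify the threefolds of this kind which have
canonical singularities. In contrast to the terminal ones, they have
moduli.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Keb00}, \name{Kebekus} studies complex projective threefolds
$X$ with \name{Picard} number $\rho(X)=1$ on which a semisimple group
acts with 2-dimensional generic orbits. He shows that if $X$ is
$\QZ$-factorial and terminal, then it is the smooth quadric $\QZ_3$ or
one of $\PZ_3$, $\PZ_{(1,1,1,2)}$, $\PZ_{(1,1,2,3)}$. We remove three
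hypotheses from this classification: terminality, $\QZ$-factoriality,
and the restriction to dimension three.

Two constructions account for all $\QZ$-factorial examples. By a
\emph{graded algebra} we mean a finitely generated normal domain
$A=\bigoplus_{j\geq 0}A_j$ with $A_0=\CZ$. The degrees which occur need
not be coprime. For $0\neq f\in A_2$ set
$$
P(A):=\Proj A[x,y], \qquad Q(A,f):=\Proj A[x,y,z]/(xz-y^2-f).
$$
The new variables have degree 1. The group $SL_2$ acts irreducibly on
their span and trivially on $A$.

In general, $A$ has to be replaced by a normal projective variety $Z$
with a non-trivial $\CZ^*$-action. The \emph{source} $Y\subset Z$ is
the closure of the set of limits $\lim_{t\to 0}t\cdot p$ of general
points $p$. A function, section or form $h$ has \emph{weight} $k$ if
$t^*h=t^kh$. In section~\ref{sec:ring} we write down the homogeneous
coordinate rings of an $SL_2$-variety $X(Z)$ and, for each non-zero
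$\varphi\in\cO(Z\setminus Y)$ of weight $-2$, of an $SL_2$-variety
$X(Z,\varphi)$. The first part of the paper proves the following.

\begin{thm}\label{thm:main}
Let $X$ be a normal projective variety of dimension $n\geq 3$ with
$\rho(X)=1$, and let $S$ be a connected semisimple group acting on $X$
with 2-dimensional generic orbits. Then the image of $S$ in $\Aut(X)$
is $SL_2$ or $PGL_2$, and the $SL_2$-variety $X$ is described as
follows.
\begin{enumerate}
\item $X$ is isomorphic to $X(Z)$ or to $X(Z,\varphi)$, where
$\dim Z=n-1$ and $\rho(Z)=1$. Every such $Z$ and every such pair
$(Z,\varphi)$ occurs, and is determined by $X$ up to isomorphism.

\item $X$ is $\QZ$-factorial if and only if it is isomorphic to $P(A)$
or to $Q(A,f)$, where $A$ is a graded algebra of dimension $n-1$ with
torsion class group and $f$ is not a square in $A$. Again all these
data occur, and they are determined by $X$.

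\item If $X$ is smooth, then it is $\PZ_n$ or the quadric $\QZ_n$.
\end{enumerate}
\end{thm}

In the second part we return to threefolds.

\begin{thm}\label{thm:three}
In the setting of theorem~\ref{thm:main}, let $n=3$. Then $X$ is
isomorphic to $P(A)$ or $Q(A,f)$ with $\dim A=2$, or to $X(Z)$ for a
surface $Z$ whose source is a point. The threefold $X$ has canonical
singularities if and only if it is one of the following:
\begin{enumerate}
\item $P(A)$, where $A$ is one of the 32 algebras of
table~\ref{table};

\item $Q(A,f)$, where $A$ is one of the 12 starred algebras of
table~\ref{table} and $f$ is any non-zero element of $A_2$;

\item $X(Z)$, where $Z$ is a \name{del Pezzo} surface with at most
\name{Du Val} singularities and $\rho(Z)=1$, the source is a point, and
$\omega_Z$ is generated near this point by a form of weight 2.
\end{enumerate}
The $\QZ$-factorial ones are those in (1), and those in (2) for which
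$f$ is not a square.
\end{thm}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l}
generators, relation & degrees of the generators\\ \hline
$u,v$ & $(1,1)^*$, $(1,2)^*$, $(2,2)^*$, $(2,3)^*$,\\
 & $(1,3)$, $(2,4)$, $(3,4)$, $(3,5)$, $(4,6)$\\
$u,v,w$, \ $uv=w^2$ & $(1,1,1)^*$, $(2,2,2)^*$, $(1,3,2)^*$, $(2,4,3)^*$,\\
 & $(3,5,4)$, $(1,5,3)$, $(2,6,4)$, $(3,7,5)$, $(4,8,6)$\\
$u,v,w$, \ $uv=w^3$ & $(1,2,1)^*$, $(3,3,2)^*$, $(2,4,2)$, $(4,5,3)$, $(6,6,4)$\\
$u,v,w$, \ $uv=w^4$ & $(2,2,1)^*$, $(1,3,1)$, $(4,4,2)$\\
$u,v,w$, \ $uv=w^5$ & $(2,3,1)$\\
$u,v,w$, \ $uv=w^6$ & $(3,3,1)$\\
$u,v,w$, \ $w^2=u^3+uv^2$ & $(2,2,3)^*$, $(4,4,6)$\\
$u,v,w$, \ $w^2=u^4+uv^2$ & $(2,3,4)$\\
$u,v,w$, \ $w^2=u^4+v^3$ & $(3,4,6)$
\end{tabular}
\medskip
\caption{The graded algebras which give canonical threefolds.}\label{table}
\end{table}

The \name{del Pezzo} surfaces with \name{Du Val} singularities and
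infinite automorphism group are tabulated in \cite{CP21}. We do not
spell out the resulting list for case (3).

\begin{cor}\label{cor:terminal}
In the setting of theorem~\ref{thm:three}, assume that $X$ is terminal,
but not necessarily $\QZ$-factorial. Then $X$ is one of
\name{Kebekus}' four varieties or the quadric of rank 4 in $\PZ_4$.
\end{cor}

Several related results are known. \name{Nakano} \cite{Nak98}
classified $SL_2$-threefolds with 2-dimensional generic orbits
birationally and described the relatively minimal models without fixed
points. The affine threefolds were treated by \name{Arzhantsev}
\cite{Arz97}, and the local equations $xz-y^2=t^m$ appear in
\cite{Keb00}. The theories of \name{Timashev} \cite{Tim11} and
\name{Langlois} \cite{Lan16} encode all normal varieties of complexity
one, respectively with spherical orbits, in combinatorial terms; see
\cite{LT16,LT17} for the horospherical case. Section~\ref{sec:ring} can
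be read as an explicit projective form of such a description for
$SL_2$, although it does not use these theories. The idea of rebuilding
a variety from its covariants is \name{Popov}'s, and the ring of $X(Z)$
is an instance of \cite[thm.~5]{Pop86}; see also \cite{AL12}. What we
add is the determination of the varieties with $\rho=1$ and of the
canonical threefolds among them. As abstract varieties, some of our
threefolds also occur in classifications of varieties with torus
actions \cite{Kas10,BH22}. The theorem of \cite{Keb00} is not used in
our proofs.

\section{On the Homogeneous Coordinate Ring}\label{sec:ring}

Let $G=SL_2$, and let $B=TU$ be a \name{Borel} subgroup, with torus $T$
and unipotent radical $U$. A highest weight vector is a
$B$-eigenvector. We write $X_s$ for the locus where a section $s$ does
not vanish. No assumption on the \name{Picard} number is made in the
propositions of this section.

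We will use the following standard facts.
\begin{description}
\item[(F1)] A line bundle on a normal $G$-variety has a unique
$G$-linearization. A line bundle on a normal $\CZ^*$-variety has a
$\CZ^*$-linearization. See \cite[app.~C]{Tim11}.

\item[(F2)] A domain $R$ with a rational $G$-action is finitely
generated and normal if and only if $R^U$ is. See \cite{Pop86} or
\cite[app.~D]{Tim11}.

\item[(F3)] If a normal projective variety with $\rho=1$ contains a
rational curve, then $\Pic\otimes\QZ\cong\QZ$. Indeed, the
\name{Albanese} morphism contracts a curve and is therefore constant.

\item[(F4)] Let $L$ be an ample $G$-linearized bundle on a projective
variety, and let $p$ be a $T$-fixed point such that $T$ acts trivially
on $L_p$; for instance, $p$ could be $G$-fixed. Then some positive
power of $L$ has a $G$-invariant section which does not vanish at $p$.
To see this, take $L$ very ample and lift $p$ to a $T$-fixed vector in
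$H^0(L)^*$. It has a non-zero component in some irreducible summand of
odd dimension, and the invariant quadratic form of that summand does
not vanish on it.
\end{description}

\subsection{The construction}

For a $\CZ$-algebra $\Lambda$ with trivial $G$-action and
$f\in\Lambda$, consider the \emph{model algebras}
$$
\Lambda[x,y]\quad\text{(type I)},\qquad
\Lambda[x,y,z]/(xz-y^2-f)\quad\text{(type II)}.
$$
The variables are a weight basis of an irreducible representation, and
$x$ is the highest weight vector. Its weight is $\varepsilon=1$ in
type~I and $\varepsilon=2$ in type~II. Let $H_k$ be the span of
$G\cdot x^k$ in $\CZ[x,y]$ or $\CZ[x,y,z]$. Since
$\CZ[x,y,z]=\bigoplus_k\CZ[xz-y^2]\otimes H_k$, both model algebras
decompose as $\bigoplus_{k\geq 0}\Lambda\otimes H_k$, and
\begin{equation}\label{eq:mult}
H_kH_l\subset H_{k+l}\quad\text{(type I)},\qquad
H_kH_l\subset\sum_{0\leq 2i\leq k+l}f^iH_{k+l-2i}\quad\text{(type II)}.
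\end{equation}

Now let $Z$ be a normal projective variety with a non-trivial
$\CZ^*$-action and source $Y$. Set $Z^\circ:=Z\setminus Y$. We always
linearize line bundles on $Z$ in such a way that $\CZ^*$ acts trivially
on the fibers over $Y$. Fix a very ample bundle $M$, let
$\Gamma_{m,k}\subset H^0(Z,M^m)$ be the space of sections of weight
$k$, and set $\Gamma:=\bigoplus\Gamma_{m,k}$. In the embedding given by
$M$, the limit $t\to 0$ of a general point is its projection to the
coordinates of smallest weight. It follows that $\Gamma_{m,k}=0$ for
$k<0$, that $\Gamma_{1,0}\neq 0$, that $Y$ is the common zero set of
the sections of positive weight, and that
$Y=\Proj\bigoplus_m\Gamma_{m,0}$.

\begin{rem}\label{rem:order}
Suppose that $Y$ is a divisor. Following a general orbit as $t\to 0$,
one sees that a non-zero rational function of weight $k$ has a zero
along $Y$ if $k>0$, a pole if $k<0$, and neither if $k=0$. The same
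holds for rational sections of line bundles.
\end{rem}

Let $\varphi\in\cO(Z^\circ)$ be non-zero of weight $-2$. Such a
function is not constant, so it can only exist if $Y$ is a divisor. By
remark~\ref{rem:order},
\begin{equation}\label{eq:phi}
\varphi\,\Gamma_{m,k}\subset\Gamma_{m,k-2}\qquad\text{for }k\geq 2.
\end{equation}
Let $\Lambda$ be the fraction field of $\Gamma$, and take the model
algebra of type~I, or that of type~II with $f=\varphi$. By
\eqref{eq:mult} and \eqref{eq:phi},
$$
R:=\bigoplus_{m,k\geq 0}\Gamma_{m,k}\otimes H_k
$$
is a subalgebra. We grade it by $m$ and denote $\Proj R$ by $X(Z)$ in
type~I, and by $X(Z,\varphi)$ in type~II. The bundle $M$ is suppressed
in the notation. Replacing $M$ by a power replaces $R$ by a
\name{Veronese} subring, so by (F3) the choice of $M$ is irrelevant if
$\rho(Z)=1$.

The two results of this section are these.

\begin{prop}\label{prop:construction}
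Let $X=X(Z)$ or $X(Z,\varphi)$. Then $X$ is a normal projective
$G$-variety with 2-dimensional generic orbits, and
$\CZ(X)^G=\CZ(Z)^{\CZ^*}$. There is a $B$-stable open subset
$$
X^\circ\cong\CZ\times Z^\circ
$$
on which $U$ acts by translations of the first factor, and
$G\cdot X^\circ=X\setminus X^G$. The complement of $X^\circ$ contains
no $G$-stable divisor. The identity component of a generic isotropy
group is unipotent in type~I and a torus in type~II.
\end{prop}

\begin{prop}\label{prop:structure}
Let $X$ be a normal projective $G$-variety with 2-dimensional generic
orbits. Then $X$ has an equivariant morphism onto $G/B=\PZ_1$, or it is
equivariantly isomorphic to some $X(Z)$ or $X(Z,\varphi)$.
\end{prop}

\subsection{Proofs}

\begin{proof}[Proof of proposition~\ref{prop:construction}]
The ring $R$ is a domain, and
$R^U=\bigoplus\Gamma_{m,k}x^k\cong\Gamma$. By (F2), $X$ is a normal
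projective variety. Since $M$ is globally generated, all elements of
$R^U$ of positive degree vanish on the common zero set of $R_1$. This
set is $G$-stable, hence empty. So $L:=\cO_X(1)$ is an ample line
bundle.

Let $0\neq\gamma\in\Gamma_{m,k}$ with $k>0$. As $x^{k-1}y\in H_k$, the
function $y/x=\gamma x^{k-1}y/\gamma x^k$ is regular on
$X_{\gamma x^k}$. A generator of $\Lie U$ acts as a locally nilpotent
derivation and maps $y/x$ to a non-zero constant. Therefore
$$
\cO(X_{\gamma x^k})=\cO(X_{\gamma x^k})^U[y/x]=\cO(Z_\gamma)[y/x].
$$
The union $X^\circ$ of these charts is isomorphic to
$\CZ\times Z^\circ$. The complement of $G\cdot X^\circ$ is the zero set
of all non-trivial irreducible submodules of $R$, which is $X^G$. The
invariant sections embed $X^G$ into $Y$, so $\dim X^G\leq\dim X-2$.
Hence every $G$-stable divisor meets $X^\circ$.

The charts show that $\CZ(X)^B=\CZ(Z)^{\CZ^*}$. An element of this
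field is a quotient $\gamma x^k/\gamma'x^k=\gamma/\gamma'$ with
$\gamma,\gamma'\in\Gamma_{m,k}$, and so it is $G$-invariant. The field
has transcendence degree $\dim X-2$. Thus generic orbits are surfaces.

Finally, a generic isotropy group fixes the image of its point under
the equivariant rational map $(x:y)$ or $(x:y:z)$. In type~II this
image is off the invariant conic, so the isotropy group lies in the
normalizer of a torus. In type~I the fiber $\{0\}\times Z^\circ$ of
$(x:y)$ is cut out by setting $(x,y)=(1,0)$, so it is pointwise fixed
by the unipotent group opposite to $U$.
\end{proof}

For the second proposition we first need invariant sections.

\begin{lem}\label{lem:invariant}
Let $X$ be as in proposition~\ref{prop:structure} and let $L$ be ample.
If no positive power of $L$ has a non-zero invariant section, then
there is an equivariant morphism $X\to G/B$.
\end{lem}

\begin{proof}
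To a general point $p$ we assign a \name{Borel} subgroup $B(p)$ such
that all $B(p)$-eigenvectors in $H^0(X,L^m)$, $m>0$, vanish at $p$. By
assumption these eigenvectors have positive weight. There are two
possibilities for the identity component $G_p^0$ of the isotropy group.
\begin{description}
\item[$G_p^0$ is unipotent] Let $B(p)$ be its normalizer. Evaluation at
$p$ is a $G_p^0$-invariant linear form on $H^0(X,L^m)$. It kills the
image of $\Lie G_p^0$, and this image contains all $B(p)$-eigenvectors
of positive weight.

\item[$G_p^0$ is a torus] By (F4) it acts on $L_p$ by a non-trivial
character. Of the two \name{Borel} subgroups containing $G_p^0$, let
$B(p)$ be the one for which this character is negative. An eigensection
which does not vanish at $p$ then has negative weight.
\end{description}
We obtain an equivariant rational map $\pi:X\dashrightarrow G/B$. All
highest weight vectors of positive degree vanish on the closure of the
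fiber over $B$. Since $X$ is normal, this closure contains the
indeterminacy locus $I$ of $\pi$. But $I$ is $G$-stable, so all
sections of all positive powers of $L$ vanish on $I$. Hence $I$ is
empty.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:structure}]
By lemma~\ref{lem:invariant} we may assume that every ample bundle has
a power with a non-zero invariant section. Let $L$ be any ample bundle
and $R:=\bigoplus_m H^0(X,L^m)$. Passing to a power of $L$, we arrange
that $R_1^G\neq 0$ and, using (F2), that $R^U$ is generated in
degree~1.

Consider the equivariant rational map
$X\dashrightarrow\PZ(\mathfrak{sl}_2)$, $p\mapsto\Lie G_p$. Either its
image is the conic of nilpotent lines (type~I), or it is dominant
(type~II). Accordingly we regard it as a map $\psi$ to $\PZ_1$ or to
$\PZ_2$. Let $X'$ be the set of smooth points where $\psi$ is defined.
Its complement has codimension at least two. The bundle
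$D:=\psi^*\cO(1)$ on $X'$ has sections $x,y$, respectively $x,y,z$,
without common zero. In type~II, $f:=xz-y^2$ is a non-zero invariant
section of $D^2$. For $m,k\geq 0$ set
$$
\Gamma_{m,k}:=H^0(X',L^m\otimes D^{-k})^G.
$$

We claim that every highest weight vector $s\in R_m$ lies in some
$\Gamma_{m,k}x^k$. In type~II the element $-1\in G$ lies in all generic
isotropy groups, so it acts trivially on $X$. It acts trivially on $L$
as well, because $R_1^G\neq 0$. So in both types $s$ has weight
$\varepsilon k$ for an integer $k\geq 0$, and $\gamma:=s/x^k$ is a
$B$-invariant rational section of $N:=L^m\otimes D^{-k}$.

Let $O=G\cdot p$ be a generic orbit. The group $G_p^0$ acts trivially
on $N_p$: in type~I it is unipotent, and in type~II both $L$ and $D^2$
have invariant sections which do not vanish at $p$. Hence some power
$N^e|_O$ has a nowhere vanishing invariant section. As $B$ has a dense
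orbit in $O$, the section $\gamma^e|_O$ is a constant multiple of it.
Since $G$ is connected, $\gamma$ is $G$-invariant. Its polar divisor on
$X'$ is therefore $G$-stable and contained in $\{x=0\}$. The translates
of $x$ have no common zero, so $\gamma$ is regular. This proves the
claim.

Thus $\Gamma:=\bigoplus\Gamma_{m,k}$ is isomorphic to $R^U$. It is
normal and generated in degree $m=1$, so it is the full section ring of
the very ample bundle $M=\cO(1)$ on the normal variety
$Z:=\Proj\Gamma$. The second grading defines a non-trivial
$\CZ^*$-action on $Z$ and a linearization of $M$. This linearization
agrees with our convention, because the smallest weight in $H^0(Z,M)$
is zero.

In type~II, multiplication by $f$ maps $\Gamma_{m,k}$ to
$\Gamma_{m,k-2}$ for $k\geq 2$. So $f$ is an element of bidegree
$(0,-2)$ of the fraction field of $\Gamma$, that is, a rational
function $\varphi$ of weight $-2$ on $Z$. It is regular on $Z^\circ$,
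which is covered by the sets $Z_\gamma$ with $\gamma$ of weight at
least 2.

By \eqref{eq:mult}, the evaluation map
$\bigoplus\Gamma_{m,k}\otimes H_k\to R$ is a homomorphism of
$G$-algebras. It is bijective on $U$-invariants, hence bijective.
\end{proof}

\section{Invariant Divisors}\label{sec:divisors}

We now compare divisors on $X$ and on $Z$. Until the proof of
theorem~\ref{thm:main}, $X$ denotes $X(Z)$ or $X(Z,\varphi)$, and
$\dim Z\geq 2$.

\begin{prop}\label{prop:picard}
One has $\rho(X)=1$ if and only if $\rho(Z)=1$.
\end{prop}

The proof rests on two lemmata. Let $X^{ss}$ be the union of the sets
$X_s$ for $s\in\Gamma_{m,0}=R_m^G$, $m>0$. Its categorical quotient is
$Y$. Since $X^{ss}$ contains $X^G$, we have
$X=X^{ss}\cup G\cdot X^\circ$.

\begin{lem}\label{lem:fixed}
In type~I, every fiber of $X^{ss}\to Y$ contains a $G$-fixed point. In
type~II, some fiber does, provided that $\rho(Z)=1$.
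\end{lem}

\begin{proof}
Given $\eta\in Y$, define a linear map $R\to\bigoplus_m M_\eta^m$ as
evaluation at $\eta$ on the $\Gamma_{m,0}$, and as zero on the summands
with $k>0$. If this map is multiplicative, it defines a fixed point
over $\eta$. In type~I this is always so. In type~II, by
\eqref{eq:mult} and \eqref{eq:phi}, it is enough that all sections in
$\varphi\,\Gamma_{m,2}$ vanish at $\eta$. This holds if $\eta$ lies on
the divisor of zeros $E_0$ of $\varphi$.

Now $\divi\varphi=E_0-cY$ with $c>0$ and $E_0\neq 0$. If $E_0$ and $Y$
were disjoint, then $cY$ would be \name{Cartier}, and ample because
$\rho(Z)=1$. As $\dim E_0\geq 1$, it would meet $E_0$ after all.
\end{proof}

\begin{lem}\label{lem:local}
Let $L'$ be an ample bundle on $X$ with a non-zero invariant section,
and let $\eta\in Y$. Then there are $s\in\Gamma_{m,0}$, with $m>0$ and
$s(\eta)\neq 0$, and an invariant section $\sigma$ of a positive power
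of $L'$ which has no zero on $X_s$.
\end{lem}

\begin{proof}
Let $O$ be the closed orbit in the fiber of $X^{ss}\to Y$ over $\eta$.
It suffices to find a $\sigma$ which does not vanish on $O$, since the
image in $Y$ of its zero set is then closed and misses $\eta$. If $O$
is a point, use (F4). Otherwise the affine orbit $O$ is a surface. As
no orbit has larger dimension, $O$ is the whole fiber, and
lemma~\ref{lem:fixed} shows that we are in type~II.

Generic isotropy groups then contain a torus, so $X^T$ has an
irreducible component $W$ with $G\cdot W$ dense. Non-zero invariant
sections of $L$ and $L'$ do not vanish identically on $W$. Hence $T$
acts trivially on all fibers of $L|_W$ and $L'|_W$. By (F4),
$W\subset X^{ss}$. As $W$ is complete and dominates $Y$, it meets $O$.
Now apply (F4) to $L'$ at a point of $W\cap O$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:picard}]
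Set $K:=\CZ(X)^G=\CZ(Z)^{\CZ^*}$ and fix $0\neq s_1\in\Gamma_{1,0}$.
For a $G$-stable \name{Weil} divisor $F$ on $X$ there is a unique
$\CZ^*$-stable divisor $E$ on $Z$, not having $Y$ as a component, such
that
\begin{equation}\label{eq:corr}
F|_{X^\circ}=\CZ\times E|_{Z^\circ}.
\end{equation}
By proposition~\ref{prop:construction}, $E$ determines $F$. By
remark~\ref{rem:order}, the divisors of $s_1$ on $X$ and on $Z$
correspond in this way, and so do those of any $h\in K^*$. For the same
reasons, if $s\in\Gamma_{m,0}$, then $F=\divi h$ on $X_s$ if and only
if $E=\divi h$ on $Z_s$.

Assume that $\rho(Z)=1$, and let $L'$ be ample on $X$. By
lemma~\ref{lem:fixed} there is no equivariant morphism $X\to G/B$. By
lemma~\ref{lem:invariant} we may therefore assume that $L'$ has an
invariant section $\sigma_0\neq 0$. Let $F=\divi\sigma_0$. The
corresponding divisor $E$ is \name{Cartier} on $Z^\circ$. For
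$\eta\in Y$, lemma~\ref{lem:local} gives $s$, an integer $e>0$ and
$h=\sigma_0^e/\sigma\in K$ with $eF=\divi h$ on $X_s$. Then
$eE=\divi h$ on the neighborhood $Z_s$ of $\eta$. So $E$ is
$\QZ$-\name{Cartier}, and (F3) yields a relation
\begin{equation}\label{eq:rel}
\alpha E-\beta\divi s_1=\divi g,\qquad\alpha>0,
\end{equation}
where $g\in\CZ(Z)$ is necessarily a $\CZ^*$-eigenfunction. Choose
$\eta$ with $s_1(\eta)\neq 0$. Then $g^e/h^\alpha$ is a unit at the
fixed point $\eta$, so it has weight zero. Thus $g\in K$, and
$\alpha F-\beta\divi s_1=\divi g$ on $X$. All ample classes on $X$ are
therefore proportional, and $\rho(X)=1$.

Assume conversely that $\rho(X)=1$. Let $M'$ be very ample on $Z$, let
$\sigma_0\neq 0$ be a section of weight zero, and set
$E=\divi\sigma_0$. Let $F$ be the closure in $X$ of the right hand side
of \eqref{eq:corr}. Given $\eta\in Y$, choose a section $\sigma$ of
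$M'$ of weight zero with $\sigma(\eta)\neq 0$, and choose
$s\in\Gamma_{m,0}$ such that $\eta\in Y_s\subset Y_\sigma$. Every point
of $Z_s$ has its limit in $Y_s$, so $\sigma$ has no zero on $Z_s$.
Hence $E=\divi(\sigma_0/\sigma)$ on $Z_s$, and
$F=\divi(\sigma_0/\sigma)$ on $X_s$.

It follows that $F|_{X^{ss}}$ is $G$-stable and \name{Cartier}. The
remaining components of $F$ are components of $X\setminus X^{ss}$, so
$F$ is $G$-stable. It is \name{Cartier} on $X^\circ$, hence on
$G\cdot X^\circ$, hence on $X$. By (F3),
$\alpha F-\beta\divi s_1=\divi g$ for some $\alpha>0$, and $g\in K$
because $G$ has no characters. This gives \eqref{eq:rel} on $Z$, so
$\rho(Z)=1$.
\end{proof}

Next we identify the two constructions from the introduction.

\begin{prop}\label{prop:join}
Let $A$ be a graded algebra of dimension at least 2, and let
$Z_A:=\Proj A[\xi]$, where $\xi$ has degree 1 and weight 1, and $A$ has
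weight 0.
\begin{enumerate}
\item One has $Z_A^\circ=\Spec A$, $P(A)=X(Z_A)$ and
$Q(A,f)=X(Z_A,f/\xi^2)$. The varieties $P(A)$ and $Q(A,f)$ have
\name{Picard} number 1.

\item They are $\QZ$-factorial if and only if $\Cl(A)$ is a torsion
group and, in the case of $Q(A,f)$, the element $f$ is not a square.

\item Let $Z$ be a surface with $\rho(Z)=1$ whose source is a curve.
Then $Z\cong Z_A$ for some $A$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The source of $Z_A$ is the prime divisor $\{\xi=0\}$, and the
functions of weight $-j$ on its complement are the elements of
$A_j/\xi^j$. For $M=\cO(d)$ with $d$ sufficiently divisible, we have
$\Gamma_{m,k}=A_{md-k}\xi^k$. So $R$ is the $d$th \name{Veronese}
subring of the model algebra over $A$. Since $\Pic(\Spec A)=0$ by
\cite[\S 10]{Fos73}, every line bundle on $Z_A$ is given by a multiple
of the source. Thus $\rho(Z_A)=1$, and proposition~\ref{prop:picard}
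applies.

(2) The complement of $X^\circ=\CZ\times\Spec A$ is the divisor
$\{x=0\}$, that is, $\Proj A[y]$ or $\Proj A[y,z]/(y^2+f)$. Let $c$ be
the number of its components. As $A$ is normal, $c=2$ if we are in
type~II and $f$ is a square, and $c=1$ otherwise. All units on
$X^\circ$ are constant, so there is an exact sequence
$$
0\to\ZZ^c\to\Cl(X)\to\Cl(A)\to 0.
$$
By (F3), $X$ is $\QZ$-factorial if and only if
$\Cl(X)\otimes\QZ\cong\QZ$.

(3) For $0\neq s\in\Gamma_{m,0}$ with $m>0$, decompose
$\cO(Z_s)=\bigoplus_{k\geq 0}W_k$ by weights. The ring $W_0=\cO(Y_s)$
is a \name{Dedekind} domain. By remark~\ref{rem:order}, a rational
function of weight zero is the pull-back of its restriction to $Y$.
Hence each non-zero $W_k$ has rank one over $W_0$ and is invertible.
For sufficiently divisible $k$, the zero set of $W_k$ is $Y_s$. This
shows that $Y$ is $\QZ$-\name{Cartier}. It is thus ample, and $Z^\circ$
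is affine.

Let $A:=\cO(Z^\circ)$, and let $A_j$ be its part of weight $-j$. By
remark~\ref{rem:order}, $A_j=0$ for $j<0$ and $A_0=\CZ$. The same
remark, applied to quotients of powers, shows that the non-zero
elements of $A_j$ have a pole of order $cj$ along $Y$, for a rational
constant $c>0$. For $M=\cO(cdY)$ with $d$ sufficiently divisible we get
$\Gamma_{m,k}=A_{md-k}$. So $Z\cong Z_A$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We begin with the group.

\begin{lem}
In the setting of theorem~\ref{thm:main}, the image of $S$ in $\Aut(X)$
is $SL_2$ or $PGL_2$.
\end{lem}

\begin{proof}
We may take $S$ simply connected. Let $S_1$ be a simple factor which
acts non-trivially. By \name{Lie}'s classical result, the only proper
subalgebras of codimension at most 2 in a simple \name{Lie} algebra
other than $\mathfrak{sl}_2$ are the maximal parabolic subalgebras of
$\mathfrak{sl}_3$. So either $S_1=SL_2$ and its generic orbits are
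surfaces, or the generic isotropy groups in $S_1$ are conjugate to a
maximal parabolic subgroup $P$.

In the second case $S_1$ has no fixed point, because a fixed point has
a stable affine neighborhood and generic orbits are complete. Thus
$S_1/P\times X^P\to X$ is bijective. It is an isomorphism since $X$ is
normal. As $\dim S_1/P<n$, this contradicts $\rho(X)=1$.

In the first case a generic $S$-orbit contains a unique open
$S_1$-orbit $S_1/H$. The other factors of $S$ act on it through
$N_{S_1}(H)/H$. This group has dimension at most one, so they act
trivially.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}, part (1)]
Since $\rho(X)=1$, there is no morphism onto $\PZ_1$. Hence
propositions~\ref{prop:construction}, \ref{prop:structure} and
\ref{prop:picard} give everything except uniqueness. The type is
determined by the generic isotropy group. By (F3), any two ample
bundles on $X$ have a common power, so $X$ determines $Z=\Proj R^U$.
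The $\CZ^*$-action is given by the $T$-weights, divided by
$\varepsilon$. In type~II, the map $(x:y:z)$ sends a general point $p$
to a non-nilpotent line in $\mathfrak{sl}_2$ fixed by the torus
$G_p^0$. This line must be $\Lie G_p$. So the map is intrinsic, and so
is the pull-back $(xz-y^2)/x^2$ of $\varphi$ to $X^\circ$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}, part (2)]
Let $X$ be $\QZ$-factorial. The bundle $D$ in the proof of
proposition~\ref{prop:structure} is given by a non-zero effective
\name{Weil} divisor on $X$, which is now $\QZ$-\name{Cartier} and
ample. Hence $A:=\bigoplus_{j\geq 0}H^0(X',D^j)^G$ is a graded algebra
in our sense. We may run that proof with $L$ the extension of a power
$D^d$. Then $\Gamma_{m,k}=A_{md-k}$, so $X$ is $P(A)$ or $Q(A,f)$. The
remaining assertions follow from proposition~\ref{prop:join} and
part~(1), since $A=\cO(Z^\circ)$ and $f$ corresponds to $\varphi$.
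\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}, part (3)]
By part (2), $X$ is $P(A)$ or $Q(A,f)$. As $\CZ\times\Spec A$ is
smooth, $A$ is a polynomial ring in homogeneous variables
$u_1,\ldots,u_{n-1}$. Let $\hat X$ be the spectrum of the model algebra
over $A$ with its vertex removed, so that $X=\hat X/\CZ^*$. The action
is free where one of the new variables is non-zero, hence in
codimension one. Since $X$ is smooth, purity of the branch locus,
applied to slices, shows that it is free everywhere.

In type~I all $u_i$ must therefore have degree 1, and $X=\PZ_n$. In
type~II, suppose first that a variable of degree 2 occurs in $f$. It
can be eliminated, so the model algebra is a polynomial ring and again
$X=\PZ_n$. Otherwise $f$ is a quadratic form in the variables of
degree~1. The axis of any variable of higher degree would then meet
$\hat X$ in points with non-trivial isotropy. So there is no such
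variable, and $X$ is a quadric.
\end{proof}

\section{An Application to Threefolds}

This section contains the proofs of theorem~\ref{thm:three} and
corollary~\ref{cor:terminal}. We first look at some members of the
list.

\begin{example}
If $A=\CZ[u,v]$ with degrees $(p,q)$, then $P(A)=\PZ_{(1,1,p,q)}$. The
other 23 algebras of table~\ref{table} give weighted hypersurfaces. The
last one, for instance, gives
$\{w^2=u^4+v^3\}\subset\PZ_{(1,1,3,4,6)}$, which has a curve of
$E_6$-singularities.

If $A=\CZ[u,v,w]/(uv-w^2)$ with degrees $(1,1,1)$, then $A_2$ is the
space of binary quartics, and
$$
Q(A,f)=\{uv=w^2,\ xz-y^2=f(u,v,w)\}\subset\PZ_5.
$$
For $f$ with four distinct roots this threefold is $\QZ$-factorial and
canonical. By the uniqueness in theorem~\ref{thm:main}, the
$j$-invariant of $f$ is an invariant of the $G$-variety $Q(A,f)$. So
there are uncountably many isomorphism classes.
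\end{example}

Let $A$ be a graded algebra of dimension 2. By the \emph{isotropy
orders} of $A$ we mean the orders of the isotropy groups of $\CZ^*$ on
$\Spec A\setminus\{0\}$, including the generic one. If $\Spec A$ is
canonical, then $\omega_A$ is generated by a homogeneous 2-form. We
denote its degree by $a$, with the convention $\deg du=\deg u$.

\begin{lem}\label{lem:criterion}
\leavevmode
\begin{enumerate}
\item $P(A)$ is canonical if and only if $\Spec A$ is canonical and
each isotropy order divides $a+1$ or $a+2$. It is terminal if and only
if $\Spec A$ is smooth and each isotropy order divides $a+1$.

\item $Q(A,f)$ is canonical if and only if $\Spec A$ is canonical and
each isotropy order divides $2$ or $a+1$. If it is terminal, then
$\Spec A$ is smooth.
\end{enumerate}
\end{lem}

\begin{proof}
The complement of the $G$-fixed points is covered by copies of
$\CZ\times\Spec A$. It is canonical if and only if $\Spec A$ is, and
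terminal if and only if $\Spec A$ is smooth. So assume that $\Spec A$
is canonical. At a fixed point all new variables vanish. It therefore
remains to study the threefold over a neighborhood of each orbit in
$\Spec A\setminus\{0\}$.

An orbit with isotropy group $\ZZ_r$ has an analytic neighborhood
$\CZ^*\times_{\ZZ_r}\Delta$. Here $\Delta$ is a disk, and $\ZZ_r$ acts
on its coordinate $t$ with some weight $b$, $1\leq b\leq r$. Contract
the generator of $\omega_A$ with the vector field of the action and
restrict it to $\Delta$. The result is a nowhere vanishing 1-form of
$\ZZ_r$-weight $a$. Hence $b\equiv a \pmod r$.

(1) The local model of $P(A)$ is $(\CZ^2\times\Delta)/\ZZ_r$ with
weights $(1,1,b)$, and the group contains no reflections. Let a bar
denote the residue in $\{0,\ldots,r-1\}$. By the
\name{Reid}--\name{Tai} criterion \cite[(4.11)]{Reid87}, the quotient
is canonical if and only if
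$$
2j+\overline{jb}\geq r\qquad\text{for }0<j<r,
$$
and terminal if and only if all these inequalities are strict. The
inequality for $j=1$ forces $b\equiv-1$ or $b\equiv-2$, and its strict
form forces $b\equiv-1$. Conversely, the left hand side equals $r+j$ if
$b\equiv-1$, and it is a positive multiple of $r$ if $b\equiv-2$.

(2) Write $f|_\Delta$ as $t^m$ times a unit. Then $mb\equiv 2\pmod r$,
and the unit is $\ZZ_r$-invariant. After rescaling $x,y,z$ by its
square root, the local model of $Q(A,f)$ is
$$
V/\ZZ_r,\qquad V=\{xz-y^2=t^m\},\qquad\text{with weights }(1,1,1,b).
$$
If $m=0$, then $r$ divides 2, and $\ZZ_r$ acts freely on the smooth
variety $V$. Let $m\geq 1$. Then $V$ is smooth or has an isolated
$cA_1$-point, so it is \name{Gorenstein} and terminal. The action is
free outside the origin, so the quotient is log terminal. The generator
$$
\Omega=\frac{dx\wedge dy\wedge dt}{x}
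=yt\cdot\frac{dx}{x}\wedge\frac{dy}{y}\wedge\frac{dt}{t}
$$
of $\omega_V$ has weight $b+1$.

If $r$ divides $a+1$, then $\Omega$ is invariant. The quotient is then
log terminal of index one, hence canonical. If $r\leq 2$, recall that
each exceptional divisor over $V/\ZZ_r$ is dominated by an exceptional
divisor over $V$, and that log discrepancies are multiplied by the
ramification index \cite[proof of prop.~5.20]{KM98}. Over $V$ they are
at least 2, so over $V/\ZZ_r$ they are at least 1. Again the quotient
is canonical.

For the converse let $r\geq 2$. Then $mb\equiv 2$ implies $mb\geq 2$.
The projection to $(x,y,t)$ identifies $V/\ZZ_r$ birationally with the
toric variety $\CZ^3/\ZZ_r$. The primitive lattice vector
$\frac1r(1,1,b)$ defines a toric divisor $E$ over the latter. Its
valuation takes the value $\frac1r$ on $z=(y^2+t^m)/x$, so $E$ is
centered at the origin of $V/\ZZ_r$. The second expression for $\Omega$
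shows that
\begin{equation}\label{eq:discrepancy}
\text{the log discrepancy of $E$ over $V/\ZZ_r$ is }\frac{1+b}{r}.
\end{equation}
If the quotient is canonical, then $b=r-1$ or $b=r$. In the first case
$r$ divides $a+1$. In the second, $mb\equiv 2$ shows that $r$ divides
2.
\end{proof}

\begin{lem}\label{lem:list}
The algebras for which $P(A)$ is canonical are those of
table~\ref{table}. The algebras which satisfy the condition for
canonicity in lemma~\ref{lem:criterion}(2) are the starred ones.
\end{lem}

\begin{proof}
Let $\Spec A$ be canonical. Its normalization in the universal cover of
$\Spec A\setminus\{0\}$ is a smooth surface. On it, the finite covering
group and a finite cover of $\CZ^*$ act and commute, and there is an
attractive fixed point. The surface is therefore equivariantly
isomorphic to $\CZ^2$, with linear actions and with the covering group
contained in $SL_2$. If this group is cyclic, both actions can be
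diagonalized. Otherwise the torus acts by scalars, by \name{Schur}'s
lemma.

In the cyclic case $A=\CZ[u,v,w]/(uv-w^\ell)$ with $\ell\geq 1$. The
degrees are $(p,q,a)$, where $p+q=\ell a$ and, say, $p\leq q$. The
isotropy orders are $p$, $q$ and $\gcd(p,q,a)$. So the condition is
that each of $p$ and $q$ divides $a+1$ or $a+2$.
\begin{description}
\item[$\boldsymbol{\ell=1}$] Here $A=\CZ[u,v]$ and $a=p+q$. So $q$
divides $p+1$ or $p+2$, and $q\leq p+2$. For $q=p$, $p+1$, $p+2$ the
condition says that $p$ divides 1 or 2, divides 2 or 3, divides 3 or 4,
respectively. This gives $2+3+4$ solutions.

\item[$\boldsymbol{\ell=2}$] Now $a\leq q\leq a+2$, so
$(p,q)=(a-i,a+i)$ with $i=0,1,2$. The condition says that $p$ divides
$i+1$ or $i+2$. Again there are $2+3+4$ solutions.

\item[$\boldsymbol{\ell\geq 3}$] Now $q\in\{a+1,a+2\}$, and $p\leq q$
gives $(\ell-2)a\leq 4$. The triples with $1\leq p=\ell a-q\leq q$ are
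the ten listed in the table, and all of them satisfy the condition.
\end{description}

In the non-cyclic case the grading is $k$ times the one below, for an
integer $k\geq 1$. Then $a=k$, and the isotropy orders are multiplied
by $k$.
$$
\begin{array}{l|l|l|l}
 & \text{relation} & \text{degrees} & \text{isotropy orders}\\ \hline
D_\nu,\ \nu\geq 4 & w^2=u^{\nu-1}+uv^2 & (2,\nu-2,\nu-1) & 1,\,2,\,\nu-2\\
E_6 & w^2=u^4+v^3 & (3,4,6) & 1,\,2,\,3\\
E_7 & w^2=u^3v+v^3 & (4,6,9) & 1,\,2,\,3,\,4\\
E_8 & w^2=u^5+v^3 & (6,10,15) & 1,\,2,\,3,\,5
\end{array}
$$
Since $k$ has to divide $k+1$ or $k+2$, we get $k\leq 2$. For $k=1$ the
condition is that all orders are at most 3, which leaves $D_4$, $D_5$
and $E_6$. For $k=2$ the doubled orders must divide 4, which leaves
$D_4$. Altogether there are $9+9+10+4=32$ algebras.

An order dividing 2 divides $a+1$ or $a+2$. So the condition of
lemma~\ref{lem:criterion}(2) only needs to be tested on these 32
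algebras. It holds for the twelve starred ones, all of which have
$A_2\neq 0$, and for no others.
\end{proof}

It remains to consider surfaces with an isolated source.

\begin{lem}\label{lem:isolated}
Let $Z$ be a surface with $\rho(Z)=1$ whose source is a point. Then
$X=X(Z)$ is not $\QZ$-factorial. It is canonical if and only if $Z$ is
as in theorem~\ref{thm:three}(3). If it is terminal, then it is the
quadric of rank 4 in $\PZ_4$.
\end{lem}

\begin{proof}
Let $0\neq s\in\Gamma_{1,0}$ and decompose
$\cO(Z_s)=\bigoplus_{k\geq 0}W_k$ by weights. Here $W_0=\CZ$. The
affine set $X_s$ contains the unique $G$-fixed point, and
$\cO(X_s)=\bigoplus W_k\otimes H_k$. Consider
$$
\tilde X:=\Spec_{\PZ_1}\bigoplus_k W_k\otimes\cO_{\PZ_1}(k),
$$
a locally trivial bundle over $\PZ_1$ with fiber $Z_s$. As $H_k$
generates $\cO_{\PZ_1}(k)$, it is a closed subvariety of
$\PZ_1\times X_s$. Away from the fixed point it is the graph of the
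morphism $(x:y)$, and the fiber over the fixed point is a section
$C\cong\PZ_1$. So $\tilde X\to X_s$ is a small projective contraction,
and $X$ is not $\QZ$-factorial.

Suppose that $Z_s$ is canonical. Then $\omega_{Z_s}$ is generated by a
form $\Omega$ of some weight $a$. Over the two standard charts of
$\PZ_1$, the relative canonical sheaf of $\tilde X$ is generated by
$x^a\Omega$ and $y^a\Omega$. Hence
\begin{equation}\label{eq:canonical}
\omega_{\tilde X}\text{ is the pull-back of }\cO_{\PZ_1}(a-2).
\end{equation}

If $X$ is canonical, the small contraction is crepant. Then $\tilde X$
and $X^\circ=\CZ\times Z^\circ$ are canonical, and so is $Z$.
Restricting \eqref{eq:canonical} to $C$ gives $a=2$. As $Z$ is
canonical and uniruled with $\rho(Z)=1$, it is a \name{del Pezzo}
surface. Conversely, if $Z$ is canonical and $a=2$, then
$\omega_{\tilde X}$ is trivial. Hence $\omega_{X_s}$ is trivial, the
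contraction is crepant, and $X=X_s\cup G\cdot X^\circ$ is canonical.

If $X$ is terminal, the same argument shows that $Z$ is smooth, so
$Z\cong\PZ_2$. The two weights at the source are positive and add up to
2. Thus we may take $\Gamma=\CZ[\xi_0,\xi_1,\xi_2]$ with weights
$(0,1,1)$. The ring $R$ is then generated by $\xi_0$, $\xi_1x$,
$\xi_1y$, $\xi_2x$, $\xi_2y$, and it defines the quadric of rank 4.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:three} and
Corollary~\ref{cor:terminal}}

\begin{proof}[Proof of theorem~\ref{thm:three}]
By theorem~\ref{thm:main}, $X$ comes from a surface $Z$ with
$\rho(Z)=1$. If the source is a point, then type~II cannot occur, and
lemma~\ref{lem:isolated} applies. If the source is a curve, then $X$ is
$P(A)$ or $Q(A,f)$ by proposition~\ref{prop:join}, and
lemmata~\ref{lem:criterion} and \ref{lem:list} decide when it is
canonical. The algebras in the table are rings of invariants of finite
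groups acting on $\CZ^2$, so their class groups are finite. The
statement on $\QZ$-factoriality now follows from
proposition~\ref{prop:join}(2).
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:terminal}]
We go through the three cases of theorem~\ref{thm:three}.
\begin{description}
\item[$\boldsymbol{X=P(A)}$] By lemma~\ref{lem:criterion},
$A=\CZ[u,v]$ with degrees $p\leq q$ such that $p$ divides $q+1$ and $q$
divides $p+1$. So $(p,q)$ is $(1,1)$, $(1,2)$ or $(2,3)$, and $X$ is
$\PZ_3$, $\PZ_{(1,1,1,2)}$ or $\PZ_{(1,1,2,3)}$.

\item[$\boldsymbol{X=Q(A,f)}$] Here $A$ is one of the four starred
polynomial rings, and we normalize $f$ by an automorphism of $A$. For
the degrees $(1,1)$ we have $f=uv$ or $f=u^2$, giving $\QZ_3$ or the
quadric of rank 4. For $(1,2)$, the choice $f=v$ gives $\PZ_3$. The
choice $f=u^2$ leads to a point with $r=2$ and $b=1$, which is not
terminal by \eqref{eq:discrepancy}. For $(2,2)$ and $(2,3)$ we have
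$f=u$, giving $\PZ_{(1,1,1,2)}$ and the non-terminal $\PZ_{(1,1,1,3)}$.

\item[$\boldsymbol{X=X(Z)}$] This case is settled by
lemma~\ref{lem:isolated}. \qedhere
\end{description}
\end{proof}

\end{document}
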